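# The $C^{1,\alpha}$-approximation property for $\infty$-subharmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how regular the approximants can be when a viscosity subsolution of the infinity Laplace equation is approximated by other subsolutions. Sup-convolutions give semiconvex approximants, which in general are not differentiable. We prove that, in every dimension, $\infty$-subharmonic functions are decreasing limits of semiconvex $\infty$-subharmonic functions of class $C^{1,1/3}$. In dimension $n\ge2$ the exponent $1/3$ is optimal for this statement. In particular, there are $\infty$-harmonic functions which are not uniform limits of classical subsolutions. The positive result rests on an insertion theorem, and the negative one on a commutator estimate and a linking argument.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open. This paper concerns the regularization of subsolutions for the infinity Laplacian
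$$
\Delta_\infty u:=\langle D^2u\,\nabla u,\nabla u\rangle .
$$
Given $u,f\in C(\Omega)$, we write $\Delta_\infty u\ge f$ if $\Delta_\infty\phi(x)\ge f(x)$ whenever $\phi$ is $C^2$ and $u-\phi$ has a local maximum at $x$. The inequality $\Delta_\infty u\le f$ is defined in the same way with local minima. We call $u$ *$\infty$-subharmonic* if $\Delta_\infty u\ge0$, and *$\infty$-harmonic* if also $\Delta_\infty u\le0$. For $u\in C^2$ these viscosity inequalities agree with the pointwise ones.

A function $u$ is *$M$-semiconvex* if $u+\frac M2|x|^2$ is convex. It is *locally semiconvex* if this holds near each point for some $M$.

**Definition 1.1.** Let $\alpha\in(0,1]$. The *$C^{1,\alpha}$-approximation property* holds in $\mathbb R^n$ if every $\infty$-subharmonic function on an open set $\Omega$ is, on each open $U\Subset\Omega$, a uniform limit of locally semiconvex $\infty$-subharmonic functions in $C^{1,\alpha}_{\rm loc}(U)$.

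For $\alpha=1$ semiconvexity is automatic. This case therefore contains the basic question: *are classical subsolutions dense among viscosity subsolutions?*

For many operators the answer is positive. Smooth approximation was proved by Richberg [19] for strictly plurisubharmonic functions, and by Greene and Wu [13] for subharmonic functions on Riemannian manifolds. Harvey, Lawson and Pliś [14] extended Richberg's theorem to strict subsolutions of every convex subequation with constant coefficients, and of many convex subequations on manifolds. Without convexity smoothing may fail, as Diederich and Fornæss [10] showed for $q$-convex functions with corners.

The condition $\langle Ap,p\rangle\ge0$ is not convex in $(p,A)$, so this theory does not apply to $\Delta_\infty$. The available substitute is the sup-convolution [16], which preserves subsolutions and makes them semiconvex, but not differentiable. The double convolution of Lasry and Lions [17] is $C^{1,1}$, but need not be a subsolution. To our knowledge, it was not known whether approximating subsolutions can always be taken $C^2$, or even $C^1$.

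**Remark 1.2.** The regularity theory of *solutions*, as in Savin [21] and Evans and Savin [12], does not address this question, since subsolutions such as $|x|$ are merely Lipschitz. Likewise, Aronsson [2] and Yu [23] proved that nonconstant $C^2$ solutions have no critical points, but smooth subsolutions can have them.

Our main result identifies the exact threshold.

**Theorem A.** *Let $n\ge2$. The $C^{1,\alpha}$-approximation property holds in $\mathbb R^n$ if and only if $\alpha\le1/3$.*

The positive part has a monotone and global form. Call $\Omega$ *tame* if it has a smooth exhaustion function whose critical set is compact. Convex open sets and smooth bounded open sets are tame.

**Theorem B.** *Let $\Omega\subset\mathbb R^n$ be tame, let $c\in\mathbb R$, and let $u\in C(\Omega)$ satisfy $\Delta_\infty u\ge c$. There is a sequence of locally semiconvex functions $u_k\in C^{1,1/3}_{\rm loc}(\Omega)$ such that:*

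1. *$u_k\searrow u$ locally uniformly;*
2. *$\Delta_\infty u_k\ge c$ for all $k$;*
3. *if $u\in C^1(\Omega)$, then $\nabla u_k\to\nabla u$ locally uniformly.*

The negative part already occurs for solutions.

**Theorem C.** *Let $n\ge2$. There are an $\infty$-harmonic function $u$ on a bounded domain $\Omega\subset\mathbb R^n$, a compact set $N\subset\Omega$, a $2$-plane $\Pi$ and $\delta>0$ with the following property.*

*Suppose that $w$ is $\infty$-subharmonic and of class $C^{1,\alpha}$ near $N$ for some $\alpha>1/3$, and that $|w-u|<\delta$ on $N$. Then the values of $w$ at its critical points in $N\cap\Pi$ contain an interval. In particular, $w$ is not locally semiconvex, and hence is not of class $C^{1,1}$ or $C^2$.*

If gradients are required to converge, semiconvexity plays no role in the threshold. Aronsson's $\infty$-harmonic function [3] shows this.

**Proposition D.** *Let $a(x)=|x_1|^{4/3}-|x_2|^{4/3}$ on $\mathbb R^n$, $n\geq 2$. On no neighborhood of $e_2$ is $a$ a $C^1$ limit of $\infty$-subharmonic functions of class $C^{1,\alpha}$ with $\alpha>1/3$.*

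**Remark 1.3.** One variant is not decided here: uniform approximation with $1/3<\alpha<1$ by functions that are not semiconvex. Theorem C shows that such approximants would have to violate Sard's theorem in the manner of Whitney's example [22]. We do not know whether that can happen.

We deduce Theorem B from an insertion result, in the spirit of Ilmanen's lemma [5].

**Proposition E.** *Let $v\le w_0$ be compactly supported functions on $\mathbb R^n$. Assume that $v$ is $M$-semiconvex with $M>0$ and that $w_0\in C^2$. For every $c\in\mathbb R$ there is an $M$-semiconvex function $w\in C^{1,1/3}(\mathbb R^n)$ such that*
$$
v\le w\le w_0,\qquad \Delta_\infty w\ge c\ \text{ in }\{w>v\}.
$$

The function $w$ solves an obstacle problem with right-hand side $K_0-M^3|x|^2$. The concavity of this term is chosen so that the convex envelope method of Alvarez, Lasry and Lions [1] applies to $M$-semiconvex envelopes. Semiconvexity and the upper bound on $\Delta_\infty w$ then give the Hölder exponent.

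The last step has precedents. Crasta and Fragalà [9] derived $C^1$ regularity from semiconcavity for $-\Delta_\infty u=1$ in convex domains, and semiconvex supersolutions of uniformly elliptic equations are studied in [6]. Rossi, Teixeira and Urbano [20] obtained the exponent $1/3$ at the free boundary of the infinity obstacle problem.

Section 2 proves Theorem B assuming Proposition E, which is established in Section 3. Section 4 contains the proofs of Theorem C and Proposition D, and completes the proof of Theorem A.

## 2. From insertion to monotone approximation

We first recall the standard properties of sup-convolutions [16, 8]. Let $u\in C(\Omega)$ satisfy $\Delta_\infty u\ge c$, let $V\Subset V'\Subset\Omega$ be open, and set
$$
u^\varepsilon(x)=\max_{y\in\overline{V'}}\Big\{u(y)-\frac{|x-y|^2}{2\varepsilon}\Big\}. \tag{2.1}
$$
This function is $\varepsilon^{-1}$-semiconvex, and $u^\varepsilon\ge u$ in $V$. As $\varepsilon\to0$, we have $u^\varepsilon\to u$ uniformly in $V$, and the maximizers $y$ tend to $x$ uniformly for $x\in V$. For small $\varepsilon$ we also have $\Delta_\infty u^\varepsilon\ge c$ in $V$.

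### 2.1. Proof of Theorem B

*Step 1: a barrier at infinity.* Let $\rho$ be a smooth exhaustion of $\Omega$ with $\nabla\rho\ne0$ on $\{\rho\ge r_0\}$. For $Q=\chi(\rho)$ we have
$$
\Delta_\infty Q=(\chi')^2\big(\chi''|\nabla\rho|^4+\chi'\Delta_\infty\rho\big).
$$
The level sets of $\rho$ are compact. We can therefore choose a smooth $\chi$ with $\chi'\ge1$, and with $\chi$ and $\chi''/\chi'$ so large that
$$
Q\ge u+\rho\ \text{ in }\Omega,\qquad \Delta_\infty Q\ge c\ \text{ on }\{\rho\ge r_0\}.
$$
From now on $k\ge1$ is so large that $Q-k<u$ on $\{\rho\le r_0\}$. The functions $f_k=\max\{u,Q-k\}$ decrease to $u$, and equal $u$ on any given compact set for large $k$.

*Step 2: a semiconvex subsolution.* Fix $k$ and put $\delta=4^{-k}$. The set $\Sigma=\{Q-k\le u+1\}$ is compact. Choose open sets with $\Sigma\subset V\Subset V'\Subset\Omega$. Take $\varepsilon$ so small that, in $V$, we have $u^\varepsilon\le u+\delta$ and $\Delta_\infty u^\varepsilon\ge c$, and the maximizers in (2.1) satisfy $|y-x|\le\delta$. Define
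$$
v=\begin{cases}\max\{u^\varepsilon,Q-k\}&\text{in }V,\\ Q-k&\text{in }\Omega\setminus\Sigma.\end{cases}
$$
The two formulas agree on $V\setminus\Sigma$. The function $v$ is locally semiconvex, is smooth outside $\Sigma$, and satisfies $f_k\le v\le f_k+\delta$.

Moreover $\Delta_\infty v\ge c$ in $\Omega$. Indeed, $v=u^\varepsilon$ near $\{\rho\le r_0\}$, and elsewhere $v$ is locally a maximum of subsolutions.

*Step 3: insertion.* Take $\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ on $V$. Extended by zero, $\zeta v$ is $M$-semiconvex on $\mathbb R^n$ for some $M\ge1$. It is smooth outside $\Sigma$, so there is $w_0\in C^\infty_c(\mathbb R^n)$ with
$$
\zeta v\le w_0\le\zeta v+\delta^2/M,
$$
and with $w_0=\zeta v$ outside a compact subset of $V$.

Apply Proposition E to $\zeta v$ and $w_0$, and let $w$ be the resulting function. Set $w_k=w$ in $V$ and $w_k=v$ in $\Omega\setminus V$. Since $w=v$ in $V$ outside a compact subset, $w_k$ is locally semiconvex and belongs to $C^{1,1/3}_{\rm loc}(\Omega)$.

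We have $\Delta_\infty w_k\ge c$ in $\{w_k>v\}$ by Proposition E. At a point where $w_k=v$, a function touching $w_k$ from above also touches $v$ from above. Hence $\Delta_\infty w_k\ge c$ throughout $\Omega$.

The functions $u_k=w_k+4^{-k}$ satisfy
$$
f_k+4^{-k}\le u_k\le f_k+3\cdot4^{-k}.
$$
Thus $u_{k+1}<u_k$, and (1) and (2) follow.

*Step 4: convergence of gradients.* Let $u\in C^1(\Omega)$, let $E\subset\Omega$ be compact, and let $\omega$ be a modulus of continuity of $\nabla u$ on a compact neighborhood $E'$ of $E$. For large $k$ we have $E'\subset V$ and $v=u^\varepsilon$ on $E'$.

Fix $x\in E$ and a unit vector $e$, and put $h=\delta/M$. By semiconvexity,
$$
\nabla w(x)\cdot e\le\frac{w(x+he)-w(x)}h+\frac{Mh}2
\le\frac{u^\varepsilon(x+he)-u^\varepsilon(x)}h+\frac32\delta .
$$
Let $y$ be a maximizer in (2.1) for the point $x+he$. Using $y-he$ as a competitor for $x$, we obtain
$$
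u^\varepsilon(x+he)-u^\varepsilon(x)\le u(y)-u(y-he)\le h\big(\nabla u(x)\cdot e+\omega(3\delta)\big).
$$
Since $e$ is arbitrary, $|\nabla u_k-\nabla u|\le\omega(3\delta)+\frac32\delta$ on $E$. This proves (3). ∎

Every $U\Subset\Omega$ is relatively compact in a smooth bounded open subset of $\Omega$. Theorem B therefore gives the "if" part of Theorem A, once Proposition E is proved.

## 3. Insertion results

### 3.1. Semiconvex envelopes of supersolutions

Let $z\in C(\mathbb R^n)$ have compact support. Denote by $\widehat z$ the largest $M$-semiconvex function below $z$. Thus $\widehat z+\frac M2|x|^2$ is the convex envelope of $z+\frac M2|x|^2$.

**Lemma 3.1.** *Let $K(x)=K_0-M^3|x|^2$ be nonnegative on $B_{R+1}$. Suppose that $z$ and $\widehat z$ vanish outside $B_R$. If $\Delta_\infty z\le K$ in $B_{R+1}$, then $\Delta_\infty\widehat z\le K$ in $B_{R+1}$.*

*Proof.* Let $\psi\in C^2$ touch $\widehat z$ from below at $x$, and write $p=\nabla\psi(x)$ and $A=D^2\psi(x)$. If $|x|>R$, then $p=0$ and there is nothing to prove. Assume $|x|\le R$.

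Put $f=z+\frac M2|\cdot|^2$ and $g=\widehat z+\frac M2|\cdot|^2$. Since $f$ is continuous and superlinear, there are points $x_1,\dots,x_m$ and weights $t_i>0$ with
$$
\sum_it_i=1,\qquad x=\sum_it_ix_i,\qquad g(x)=\sum_it_if(x_i).
$$
The function $g$ is affine on each segment $[x,x_i]$, and is strictly convex near every point outside $\overline B_R$. Hence $x_i\in\overline B_R$.

For $y=(y_1,\dots,y_m)$ write $\bar y=\sum_it_iy_i$, and define
$$
\Psi(y)=\psi(\bar y)+\frac M2|\bar y|^2-\frac M2\sum_it_i|y_i|^2 .
$$
Since $\sum_it_if(y_i)\ge g(\bar y)$, the function $\sum_it_iz(y_i)-\Psi(y)$ has a local minimum at $(x_1,\dots,x_m)$. At that point
$$
\nabla_{y_i}\Psi=t_ip_i,\qquad p_i:=p-M(x_i-x).
$$
Let $H$ be the Hessian of $\Psi$ there.

We apply the Crandall–Ishii lemma [8, Theorem 3.2]. For every $\eta>0$ it gives symmetric matrices $A_i$ such that $(p_i,A_i)$ belongs to the closed second order subjet of $z$ at $x_i$, and
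$$
\operatorname{diag}(t_1A_1,\dots,t_mA_m)\ge H-\eta H^2. \tag{3.1}
$$
In particular, $\langle A_ip_i,p_i\rangle\le K(x_i)$.

Set $P=(p_1,\dots,p_m)$ and $\sigma^2=\sum_it_i|x_i-x|^2$. We have
$$
\sum_it_ip_i=p,\qquad \sum_it_i|p_i|^2=|p|^2+M^2\sigma^2 .
$$
Consequently,
$$
\langle HP,P\rangle=\langle Ap,p\rangle-M^3\sigma^2,\qquad \sum_it_iK(x_i)=K(x)-M^3\sigma^2 .
$$
Testing (3.1) on $P$, the two terms $M^3\sigma^2$ cancel, and we get
$$
\langle Ap,p\rangle\le K(x)+\eta|HP|^2 .
$$
Let $\eta\to0$. ∎

### 3.2. Hölder continuity of the gradient

**Lemma 3.2.** *Let $w:\mathbb R^n\to\mathbb R$ be $L$-Lipschitz and $M$-semiconvex, with $M>0$. Suppose that $\Delta_\infty w\le K_0$ for a constant $K_0\ge0$. Then $w$ is differentiable, and*
$$
|\nabla w(x_1)-\nabla w(x_0)|\le5(K_0+ML^2)^{1/3}|x_1-x_0|^{1/3}+2M|x_1-x_0|
$$
*for all $x_0,x_1\in\mathbb R^n$.*

*Proof.* Put $G=w+\frac M2|x|^2$ and $K_1=K_0+ML^2$. It suffices to prove that subgradients $q_i\in\partial G(x_i)$ satisfy
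$$
|q_1-q_0|\le5K_1^{1/3}|x_1-x_0|^{1/3}+M|x_1-x_0|. \tag{3.2}
$$
Indeed, the case $x_0=x_1$ then shows that $\partial G$ is single valued.

Assume $q_0\ne q_1$. After a rotation, we may use coordinates $(y,t)\in\mathbb R^{n-1}\times\mathbb R$ in which $q_i=(q,s_i)$ with $s_0<s_1$. Let $t_i$ be the last coordinate of $x_i$, and define
$$
m(t)=\min_{y}\Big\{w(y,t)+\frac M2|y|^2-q\cdot y\Big\}.
$$
The function $m(t)+\frac M2t^2=\min_y\{G(y,t)-q\cdot y\}$ is convex and has subgradient $s_i$ at $t_i$. In particular $t_0\le t_1$.

Suppose that $m-\psi$ has a local minimum at $t$, with $\psi\in C^2$, and let $y_t$ realize $m(t)$. Set
$$
\phi(y,s)=\psi(s)+q\cdot y-\frac M2|y|^2 .
$$
Then $w-\phi$ has a local minimum at $(y_t,t)$, where necessarily $|\nabla\phi|\le L$. The inequality $\Delta_\infty\phi\le K_0$ gives
$$
\psi'(t)^2\psi''(t)\le K_0+M|\nabla_y\phi|^2\le K_1. \tag{3.3}
$$

Let $\sigma_i=s_i-Mt_i$ and $d=\sigma_1-\sigma_0$. If $d\le0$, then (3.2) is immediate. If $d>0$, choose an interval
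$$
[\beta_0,\beta_1]\subset\Big[\sigma_0+\frac d{10},\,\sigma_1-\frac d{10}\Big]
$$
of length $d/5$ whose distance from zero is at least $d/5$. One of the two extreme positions always works.

For $0<\eta<d/(10M)$, let $\psi$ be a quadratic polynomial with
$$
\psi'(t_0-\eta)=\beta_0,\qquad \psi'(t_1+\eta)=\beta_1 .
$$
The one-sided derivatives of $m$ at $t_0-\eta$ are at most $\sigma_0+M\eta<\beta_0$. Those at $t_1+\eta$ are at least $\sigma_1-M\eta>\beta_1$. Hence $m-\psi$ attains its minimum over $[t_0-\eta,t_1+\eta]$ at an interior point. By (3.3),
$$
\frac{(d/5)^3}{t_1-t_0+2\eta}\le K_1 .
$$
Letting $\eta\to0$ gives $d\le5K_1^{1/3}(t_1-t_0)^{1/3}$. Since $|q_1-q_0|=d+M(t_1-t_0)$, we obtain (3.2). ∎

### 3.3. Proof of Proposition E

Let $B_R$ contain the supports of $v$ and $w_0$. Choose $K_0$ so large that
$$
K(x):=K_0-M^3|x|^2\ge\max\{0,\,c,\,\Delta_\infty w_0(x)\}\qquad\text{on }B_{R+1}.
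$$
Consider the class
$$
\mathcal A=\{z\in C(\mathbb R^n):\ v\le z\le w_0,\ \ \Delta_\infty z\le K\text{ in }B_{R+1}\}.
$$
It contains $w_0$. If $z\in\mathcal A$, then $v\le\widehat z\le z$, because $v$ is $M$-semiconvex. Thus $\widehat z\in\mathcal A$ by Lemma 3.1.

The $M$-semiconvex members of $\mathcal A$ therefore form a nonempty set. They are uniformly bounded and uniformly Lipschitz, and viscosity inequalities are stable under uniform convergence. So this set is compact, and we may choose $w$ in it minimizing $\int w$.

We claim that $\Delta_\infty w\ge K$ in $\{w>v\}$, which is an open subset of $B_R$. Otherwise, some $\phi\in C^2$ touches $w$ from above at a point $x$ with
$$
w(x)>v(x),\qquad \Delta_\infty\phi(x)<K(x).
$$
After adding $|\cdot-x|^4$, we may assume that the contact is strict. For small $r>0$ and then small $s>0$, we have
$$
\Delta_\infty\phi<K\ \text{ and }\ \phi-s>v\ \text{ on }\overline B_r(x),\qquad \phi-s>w\ \text{ on }\partial B_r(x).
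$$
Let $z=\min\{w,\phi-s\}$ in $B_r(x)$, and $z=w$ elsewhere. Then $z\in\mathcal A$, $z\le w$ and $z(x)<w(x)$. Hence $\widehat z$ is an $M$-semiconvex member of $\mathcal A$ with smaller integral than $w$, a contradiction.

It follows that $\Delta_\infty w\ge c$ in $\{w>v\}$. Finally, $w$ vanishes outside $B_R$. It is therefore globally Lipschitz and satisfies $\Delta_\infty w\le K_0$ in $\mathbb R^n$. Lemma 3.2 gives $w\in C^{1,1/3}(\mathbb R^n)$. ∎

## 4. Counterexamples above the exponent $1/3$

### 4.1. Speed along gradient lines

For a smooth function, $\Delta_\infty w=\nabla w\cdot\nabla\big(\frac12|\nabla w|^2\big)$. The speed of a smooth subsolution thus cannot decrease along ascending gradient lines. An approximate form of this fact survives when $\alpha>1/3$. The computation is modelled on the commutator estimate of Constantin, E and Titi [7] for Onsager's conjecture.

**Lemma 4.1.** *Let $\alpha\in(1/3,1)$, and let $w$ be $\infty$-subharmonic and of class $C^{1,\alpha}$ near a compact set $N$. For small $\ell>0$ there are functions $W_\ell,\tau_\ell$, smooth near $N$, such that $W_\ell\to w$ and $\nabla W_\ell\to\nabla w$ uniformly on $N$, and*
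$$
0\le\tau_\ell\le C\ell^{2\alpha},\qquad
\nabla W_\ell\cdot\nabla\Big(\frac12|\nabla W_\ell|^2+\tau_\ell\Big)\ge-C\ell^{3\alpha-1}\quad\text{on }N. \tag{4.1}
$$
*The constant $C$ is independent of $\ell$.*

*Proof.* Let $v$ be the sup-convolution (2.1) of $w$ with $\varepsilon=\ell^{1-\alpha}$, on a fixed neighborhood of $N$. It is $\infty$-subharmonic and $\ell^{\alpha-1}$-semiconvex. If $v$ is differentiable at $x$ and $y$ is a maximizer, then
$$
\nabla v(x)=\nabla w(y),\qquad y=x+\varepsilon\nabla v(x). \tag{4.2}
$$

Take two such points with $|x-x'|\le4\ell$, and write $|\nabla v(x)-\nabla v(x')|=\ell^\alpha b$. By (4.2) and the Hölder continuity of $\nabla w$,
$$
\ell^\alpha b\le C(4\ell+\ell b)^\alpha .
$$
Since $\alpha<1$, this bounds $b$. Hence
$$
\operatorname*{ess\,osc}_{B_{2\ell}(x)}\nabla v\le C\ell^\alpha\qquad\text{for }x\in N. \tag{4.3}
$$

Let $\kappa_\ell$ be a standard mollifier supported in $B_\ell$, and set
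$$
W_\ell=v*\kappa_\ell,\qquad \tau_\ell=|\nabla v|^2*\kappa_\ell-|\nabla W_\ell|^2 .
$$
The convergence statements follow from (4.2). The bounds on $\tau_\ell$, which is a variance, follow from (4.3).

For the last inequality, let $v_\eta=v*\kappa_\eta$ with $\eta\le\ell$. Define $W,\tau$ from $v_\eta$ by the same formulas. Fix $x\in N$, and put $p=\nabla W(x)$ and $\xi(y)=\nabla v_\eta(y)-p$. Expanding $\langle D^2v_\eta(p+\xi),p+\xi\rangle$ gives
$$
(\Delta_\infty v_\eta)*\kappa_\ell(x)=\Delta_\infty W(x)+p\cdot\nabla\tau(x)
+\int\kappa_\ell(x-y)\langle D^2v_\eta\,\xi,\xi\rangle\,dy. \tag{4.4}
$$

By (4.3), $|\xi|\le C\ell^\alpha$ on $B_\ell(x)$. Semiconvexity gives
$$
D^2v_\eta\le(\Delta v_\eta+n\ell^{\alpha-1})I,\qquad \Delta v_\eta+n\ell^{\alpha-1}\ge0 .
$$
Since $\Delta v_\eta=\operatorname{div}\xi$, an integration by parts shows that
$$
\int\kappa_\ell(x-y)\Delta v_\eta(y)\,dy\le C\ell^{\alpha-1}.
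$$
The last term in (4.4) is therefore at most $C\ell^{3\alpha-1}$.

Now let $\eta\to0$, with $\ell$ fixed. Almost everywhere, $\nabla v_\eta\to\nabla v$ and $D^2v_\eta$ tends to the Alexandrov Hessian of $v$ [11, Chapter 6]. At points of twice differentiability, the viscosity inequality gives $\Delta_\infty v\ge0$. Also, $\Delta_\infty v_\eta\ge-C\ell^{\alpha-1}$.

By Fatou's lemma, the lower limit of the left side of (4.4) is nonnegative. Since $W\to W_\ell$ and $\tau\to\tau_\ell$ smoothly, (4.1) follows. ∎

We also need a planar form of Sard's theorem. The argument is classical; compare [4].

**Lemma 4.2.** *Let $Z\subset\mathbb R^2$ be compact, and let $f:Z\to\mathbb R$ satisfy $|f(x)-f(y)|\le M|x-y|^2$. Then $f(Z)$ has measure zero.*

*Proof.* Consider the closed squares of a grid of side $r$ which meet $Z$. They lie in the $2r$-neighborhood $Z_{2r}$ of $Z$. Divide each of them into $j^2$ equal subsquares.

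If all subsquares of a square $q$ meet $Z$, any two points of $Z\cap q$ are joined by a chain in $Z$ with at most $2j$ steps of length at most $\sqrt5\,r/j$. Hence $f(Z\cap q)$ has diameter at most $10Mr^2/j$.

Each remaining square $q$ has a subsquare contained in $Z_{2r}\setminus Z$, and $f(Z\cap q)$ has diameter at most $2Mr^2$. Summing over all squares,
$$
|f(Z)|\le\frac{10M}j|Z_{2r}|+2Mj^2|Z_{2r}\setminus Z| .
$$
Let $r\to0$, and then $j\to\infty$. ∎

### 4.2. Proof of Theorem C

Write $x=(x_1,x')\in\mathbb R\times\mathbb R^{n-1}$, and define
$$
\Phi(x)=(|x'|-1)+ix_1\in\mathbb C,\qquad T=\{|\Phi|\le1/4\},\qquad \Omega=B_3\setminus T .
$$
For $n=2$, the domain $\Omega$ is a disc with two holes. For $n=3$, it is a ball with a solid torus removed. We shall use the disc spanning the rim $\{\Phi=0\}$, and the axis through it:
$$
S=\{x_1=0,\ |x'|\le1\}=\Phi^{-1}\big((-\infty,0]\big),\qquad I=\{x'=0,\ |x_1|\le3\}.
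$$

Let $u\in C(\overline\Omega)$ be the $\infty$-harmonic function equal to $0$ on $\partial T$ and to $1$ on $\partial B_3$ [15]. Extend it by zero to $T$. Since $\Omega$ is connected, Harnack's inequality [18] gives $0<u<1$ in $\Omega$. Choose $\delta>0$ with
$$
5\delta<\min_Iu,\qquad \max_Su<1-3\delta .
$$
As $0\in I\cap S$, we have $8\delta<1$.

Set $N=\{\delta\le u\le1-\delta\}$. Let $\Pi$ be the $(x_1,x_2)$-plane, and let $D=\Pi\cap B_3\cap\{x_2>0\}$. On $D$, the map $\Phi$ is a Euclidean isometry taking $e_2$ to $0$.

Let $w$ be as in the statement. We may decrease $\alpha$ so that $1/3<\alpha<1$. We claim that every $h\in(2\delta,4\delta)$ is the value of $w$ at a critical point in $N\cap\Pi$. Suppose that this fails for some $h$.

*Step 1: a linking loop without critical points.* Consider
$$
G=\{x\in D:u(x)\le\delta\}\cup\{x\in D\cap N:w(x)\le h\}.
$$
We have $u<5\delta$ on $G$, while $u>5\delta$ on the boundary of $D$ in $\Pi$. Thus $G$ is a compact subset of $D$, and it contains $e_2$ in its relative interior. Since $w<2\delta$ where $u=\delta$, the boundary of $G$ in $\Pi$ lies in
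$$
\{\delta<u<5\delta,\ w=h\}.
$$
By assumption, this boundary contains no critical point of $w$.

Take the union of the closed squares of a fine grid in $\Pi$ which meet $G$. Its oriented boundary is a sum of polygonal loops close to $\partial G$, with total winding number $\pm1$ around $e_2$. For a sufficiently fine grid, one of these loops, $\Gamma$, has the following properties for some $\lambda>0$:

* $\Gamma$ lies in the interior of $N$;
* $2\delta<w<4\delta$ and $|\nabla w|\ge2\lambda$ on $\Gamma$;
* $\Phi\circ\Gamma$ has nonzero winding number around $0$.

*Step 2: flowing the loop upwards.* Let $W=W_\ell$ be given by Lemma 4.1. For small $\ell$ we have $|W-u|<\delta$ on $N$, and
$$
2\delta<W<4\delta,\qquad |\nabla W|\ge\tfrac32\lambda\qquad\text{on }\Gamma .
$$
For $x\in\Gamma$, solve $\dot\gamma_x=\nabla W(\gamma_x)$ with $\gamma_x(0)=x$.

On $\partial N$, either $W<2\delta$ or $W>1-2\delta$. Since $W$ increases along $\gamma_x$, the trajectory stays in the interior of $N$ as long as $W\le1-2\delta$. During this time, and for $t\le\lambda^{-2}$, inequality (4.1) gives
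$$
\frac12|\nabla W(\gamma_x(t))|^2\ge\frac98\lambda^2-C\ell^{2\alpha}-C\ell^{3\alpha-1}\lambda^{-2}\ge\frac12\lambda^2,
$$
provided that $\ell$ is small enough. This is where $\alpha>1/3$ is used.

Hence $W$ increases along $\gamma_x$ at rate at least $\lambda^2$. It reaches the level $1-2\delta$ at a time $t(x)<\lambda^{-2}$. The crossing is transversal, so $t(x)$ is continuous in $x$.

The maps $x\mapsto\gamma_x(s\,t(x))$, $0\le s\le1$, deform $\Gamma$ inside $N$, where $\Phi\ne0$. The final loop lies in $\{u>1-3\delta\}$, and hence misses $S$. Its image under $\Phi$ avoids $(-\infty,0]$, and so has winding number zero. This contradicts Step 1 and proves the claim.

*Step 3: failure of semiconvexity.* Let $Z$ be the set of critical points of $w$ in $N\cap\Pi$. If $w$ were locally semiconvex, compactness would give a constant $M$ with
$$
w(y)\ge w(x)-M|x-y|^2\qquad\text{for all }x,y\in Z .
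$$
Exchanging $x$ and $y$, and applying Lemma 4.2, we would get $|w(Z)|=0$. This is impossible, because $w(Z)\supset(2\delta,4\delta)$. ∎

Applying Theorem C on an open set $U$ with $N\subset U\Subset\Omega$ gives the "only if" part of Theorem A. The proof of Theorem A is now complete.

**Remark 4.3.** The extension of $u$ by zero is $\infty$-subharmonic in the whole ball $B_3$. Indeed, a test function touching it from above at a point of $T$ has zero gradient there. Approximation therefore fails on convex domains as well.

### 4.3. Proof of Proposition D

Suppose that such subsolutions converge to $a$ in $C^1$ near a closed ball $E$ centered at $e_2$. Apply Lemma 4.1 to each of them, with $\ell$ sufficiently small. We obtain smooth functions $W_k,\tau_k$ and numbers $\eta_k\to0$ such that, on $E$,
$$
\nabla W_k\to\nabla a,\quad \tau_k\to0\quad\text{uniformly},\qquad
\nabla W_k\cdot\nabla\Big(\frac12|\nabla W_k|^2+\tau_k\Big)\ge-\eta_k .
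$$

The descending trajectories $\dot\gamma_k=-\nabla W_k(\gamma_k)$, $\gamma_k(0)=e_2$, remain in $E$ on a common interval $[0,t_0]$. A subsequence converges uniformly to a solution of $\dot\gamma=-\nabla a(\gamma)$. Integrating the last inequality along $\gamma_k$ and passing to the limit, we find
$$
|\nabla a(\gamma(t))|\le|\nabla a(e_2)|=\frac43\qquad\text{for }t\in[0,t_0].
$$
On the other hand, the second coordinate $y$ of $\gamma$ solves $\dot y=\frac43y^{1/3}$ with $y(0)=1$. Thus $|\nabla a(\gamma(t))|\ge\frac43y(t)^{1/3}>\frac43$ for $t>0$, a contradiction. ∎

## References

[1] O. Alvarez, J.-M. Lasry and P.-L. Lions, Convex viscosity solutions and state constraints, *J. Math. Pures Appl.* 76 (1997), 265–288.

[2] G. Aronsson, On the partial differential equation $u_x^2u_{xx}+2u_xu_yu_{xy}+u_y^2u_{yy}=0$, *Ark. Mat.* 7 (1968), 395–425.

[3] G. Aronsson, On certain singular solutions of the partial differential equation $u_x^2u_{xx}+2u_xu_yu_{xy}+u_y^2u_{yy}=0$, *Manuscripta Math.* 47 (1984), 133–151.

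[4] S. M. Bates, Toward a precise smoothness hypothesis in Sard's theorem, *Proc. Amer. Math. Soc.* 117 (1993), 279–283.

[5] P. Bernard, Lasry–Lions regularization and a lemma of Ilmanen, *Rend. Semin. Mat. Univ. Padova* 124 (2010), 221–229.

[6] J. E. M. Braga, A. Figalli and D. Moreira, Optimal regularity for the convex envelope and semiconvex functions related to supersolutions of fully nonlinear elliptic equations, *Comm. Math. Phys.* 367 (2019), 1–32.

[7] P. Constantin, W. E and E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, *Comm. Math. Phys.* 165 (1994), 207–209.

[8] M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, *Bull. Amer. Math. Soc.* 27 (1992), 1–67.

[9] G. Crasta and I. Fragalà, On the Dirichlet and Serrin problems for the inhomogeneous infinity Laplacian in convex domains: regularity and geometric results, *Arch. Ration. Mech. Anal.* 218 (2015), 1577–1607.

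[10] K. Diederich and J. E. Fornæss, Smoothing $q$-convex functions and vanishing theorems, *Invent. Math.* 82 (1985), 291–305.

[11] L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[12] L. C. Evans and O. Savin, $C^{1,\alpha}$ regularity for infinity harmonic functions in two dimensions, *Calc. Var. Partial Differential Equations* 32 (2008), 325–347.

[13] R. E. Greene and H. Wu, $C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions, *Ann. Sci. École Norm. Sup.* 12 (1979), 47–84.

[14] F. R. Harvey, H. B. Lawson, Jr. and S. Pliś, The Richberg technique for subsolutions, *Comm. Anal. Geom.* 28 (2020), 1787–1806.

[15] R. Jensen, Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient, *Arch. Rational Mech. Anal.* 123 (1993), 51–74.

[16] R. Jensen, P.-L. Lions and P. E. Souganidis, A uniqueness result for viscosity solutions of second order fully nonlinear partial differential equations, *Proc. Amer. Math. Soc.* 102 (1988), 975–978.

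[17] J.-M. Lasry and P.-L. Lions, A remark on regularization in Hilbert spaces, *Israel J. Math.* 55 (1986), 257–266.

[18] P. Lindqvist and J. J. Manfredi, The Harnack inequality for $\infty$-harmonic functions, *Electron. J. Differential Equations* (1995), No. 4.

[19] R. Richberg, Stetige streng pseudokonvexe Funktionen, *Math. Ann.* 175 (1968), 257–286.

[20] J. D. Rossi, E. V. Teixeira and J. M. Urbano, Optimal regularity at the free boundary for the infinity obstacle problem, *Interfaces Free Bound.* 17 (2015), 381–398.

[21] O. Savin, $C^1$ regularity for infinity harmonic functions in two dimensions, *Arch. Ration. Mech. Anal.* 176 (2005), 351–361.

[22] H. Whitney, A function not constant on a connected set of critical points, *Duke Math. J.* 1 (1935), 514–517.

[23] Y. Yu, A remark on $C^2$ infinity-harmonic functions, *Electron. J. Differential Equations* (2006), No. 122.
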